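# A COUPLING PROOF OF STATIONARITY AND MIXING FOR A CLASS OF NONLINEAR ARCH MODELS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Saïdi and Zakoïan on the strict stationarity, geometric $\beta$-mixing and fractional moments of their nonlinear ARCH model. A pattern of three consecutive innovations resets the process, whatever its past. The argument uses no Markov chain theory and needs no density. It also yields uniqueness and uniform mixing at an explicit rate.

**1. Introduction.** In the ARCH model of Engle [4], the volatility responds to every past return, and stationarity fails when the response is too strong. Saïdi and Zakoïan [9] proposed a version in which it responds only when the last squared return is large relative to the preceding one:

$$
\varepsilon_t=\sigma_t\eta_t,\qquad
\sigma_t^2=\omega+\alpha\varepsilon_{t-1}^2\mathbb 1_{\varepsilon_{t-1}^2>k\varepsilon_{t-2}^2}.
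\tag{1.1}
$$

Here $\omega>0$, $\alpha\ge0$, $k\ge 0$, $\sigma_t>0$, and $(\eta_t)_{t\in\mathbb Z}$ is i.i.d. with $E\eta_t=0$ and $E\eta_t^2=1$. Their main result ([9], Theorem 3.2) assumes that $k>0$ and that $\eta_t^2$ has a positive density on $\mathbb R^+$. It states that, for every $\alpha$, there is a strictly stationary solution which is $\beta$-mixing with geometric rate and satisfies $E|\varepsilon_t|^{2r}<\infty$ for some $r>0$.

The proof in [9], which is the only one we know of, studies the Markov chain $(\varepsilon_t^2,\varepsilon_{t-1}^2)$. It establishes irreducibility, the $T$-chain property, smallness of a noncompact set, aperiodicity and a two-step drift inequality, and then applies an ergodicity criterion of Meyn and Tweedie [7]. As noted in [9], the general results of Cline and Pu [3] on threshold AR–ARCH models do not cover (1.1).

The aim of this paper is to replace these steps by the inequality $\sigma_{t+1}^2\le(1+\alpha\eta_t^2)\sigma_t^2$. It bounds the ratio $\varepsilon_t^2/\varepsilon_{t-1}^2$, which selects the regime, by a function of the innovations alone. The innovations can therefore force the homoskedastic regime from any state, and doing so twice in a row erases the past.

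The use of such resets is classical. They are renovating events in the sense of Borovkov (see [1]), and our construction is the coupling from the past of Propp and Wilson [8], which Foss and Tweedie [5] related to uniform ergodicity. In time series, similar ideas appear in Li, Ling and Tong [6] for threshold moving averages and in Truquet [10] for categorical processes. The loss of memory in the homoskedastic regime also underlies Lemma 3 of [9]. Our contribution is the observation that (1.1) has resets which do not depend on the state. No result from these papers is used in the proofs.

Section 2 recalls the mixing coefficients. The main theorem is proved in Sections 3.1–3.3. Section 3.4 is a complement, which turns the sufficient moment condition of [9] into a necessary and sufficient one.

**2. Some mixing results.** For a strictly stationary process $(Y_t)$, let $\mathcal F=\sigma(Y_t,t\le0)$ and, with $B$ ranging over $\sigma(Y_t,t\ge n)$, let

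$$
\beta_Y(n)=E\operatorname*{ess\,sup}_B|P(B|\mathcal F)-P(B)|,\qquad
\phi_Y(n)=\sup_B\|P(B|\mathcal F)-P(B)\|_\infty .
$$

Clearly $\beta_Y(n)\le\phi_Y(n)$, and the strong mixing coefficient is at most $\beta_Y(n)$ (see [2] for background). We will use a form of the standard coupling inequality.

PROPOSITION 2.1. *Suppose that a process $(Y'_t)_{t\ge n}$ and an event $G$ are jointly independent of $\mathcal F$, and that, a.s. on $G$, $Y_t=Y'_t$ for all $t\ge n$. Then $\phi_Y(n)\le P(G^c)$.*

PROOF. For $B\in\sigma(Y_t,t\ge n)$, the event $B\cap G$ can be expressed, up to a null set, in terms of $Y'$ and $G$. Thus both $B\cap G$ and $G^c$ are independent of $\mathcal F$. It follows that $P(B|\mathcal F)$ lies a.s. between $P(B\cap G)$ and $P(B\cap G)+P(G^c)$, and so does $P(B)$. $\square$

**3. Existence of stationary solutions.** A *path started at time $s$* is a sequence which takes arbitrary real values at times $s-1$ and $s$ and satisfies (1.1) for all $t>s$. In particular, a solution on $\mathbb Z$ is a path started at every $s$. All paths are driven by the same innovations.

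3.1. *Stability of the paths.* Along a path started at $s$, we have $\sigma_t^2\ge\omega$ for $t>s$, and hence

$$
\sigma_{t+1}^2\le\omega+\alpha\eta_t^2\sigma_t^2\le(1+\alpha\eta_t^2)\sigma_t^2,\qquad t>s.
\tag{3.1}
$$

Define the events

$$
D_t=\{(1+\alpha\eta_{t-1}^2)\eta_t^2\le k\eta_{t-1}^2\},\qquad R_t=D_{t-1}\cap D_t .
$$

LEMMA 1. *On $R_u$, all paths started at or before time $u-3$ satisfy $\sigma_u^2=\sigma_{u+1}^2=\omega$, and they coincide at all times $t\ge u$.*

PROOF. Let $t\in\{u-1,u\}$. By (3.1), on $D_t$,

$$
\varepsilon_t^2=\sigma_t^2\eta_t^2\le\sigma_{t-1}^2(1+\alpha\eta_{t-1}^2)\eta_t^2\le k\sigma_{t-1}^2\eta_{t-1}^2=k\varepsilon_{t-1}^2,
$$

so that $\sigma_{t+1}^2=\omega$. Therefore $(\varepsilon_u,\varepsilon_{u+1})=\sqrt\omega\,(\eta_u,\eta_{u+1})$ for every such path, and (1.1) determines all later values from these two. $\square$

3.2. *Coupling results.* The following assumption is implied by the density assumption of [9].

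ASSUMPTION B. *For every $\delta>0$, $P(\eta_t^2\le\delta)>0$.*

LEMMA 2. *Under Assumption B and the condition $k>0$, the events $R_{3j}$, $j\in\mathbb Z$, are independent and have a common probability $p>0$.*

PROOF. These events depend on disjoint triples of innovations, so they are independent and equally likely. Let $F$ be the distribution function of $\eta_t^2$ and let $g(x)=kx/(1+\alpha x)$. Then

$$
p=\int\Big\{\int_{[0,g(x)]}F(g(y))\,dF(y)\Big\}\,dF(x).
$$

We have $F(g(x))>0$ for all $x>0$, and also for $x=0$ if $0$ is an atom of $F$. Hence, for $F$-almost every $x$, the inner integral is that of an almost everywhere positive function over a set of positive measure. Thus $p>0$. $\square$

Let $\varepsilon^{(s)}$ denote the path started at $s$ from the values $(0,0)$. For $t>s$, $\varepsilon_t^{(s)}$ is a measurable function of $(\eta_t,\dots,\eta_{s+1})$, and this function depends only on $t-s$.

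LEMMA 3. *Under the assumptions of Lemma 2, the limit $\varepsilon_t=\lim_{s\to-\infty}\varepsilon_t^{(s)}$ exists a.s. and is the unique solution of (1.1) on $\mathbb Z$. It is strictly stationary and nonanticipative, that is, $\varepsilon_t$ is a function of $(\eta_t,\eta_{t-1},\dots)$.*

PROOF. By Lemma 2, almost surely, for every $t$ there is a $u\le t$ such that $R_u$ occurs. By Lemma 1, $\varepsilon_t^{(s)}$ then takes the same value for all $s\le u-3$, and every solution on $\mathbb Z$ takes this value at time $t$. This proves convergence and uniqueness. The triple $(\varepsilon_t,\varepsilon_{t-1},\varepsilon_{t-2})$ equals the corresponding triple of $\varepsilon^{(s)}$ for $s$ sufficiently negative, so it satisfies (1.1). Finally, $\varepsilon_t=f(\eta_t,\eta_{t-1},\dots)$ a.s. for a measurable $f$ not depending on $t$, which gives strict stationarity. $\square$

3.3. *$\beta$-mixing.* We can now state our main result, which contains Theorem 3.2 of [9].

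THEOREM 3.1. *Let $k>0$ and let Assumption B hold. Then model (1.1) has a unique solution $(\varepsilon_t)_{t\in\mathbb Z}$, which is strictly stationary and nonanticipative. With $p=P(R_0)>0$, it satisfies*

$$
\beta_\varepsilon(n)\le\phi_\varepsilon(n)\le(1-p)^{\lfloor n/3\rfloor},\qquad n\ge1,
\tag{3.2}
$$

*so it is $\beta$-mixing and strongly mixing with geometric rate. Moreover, $E|\varepsilon_t|^{2r}<\infty$ for all sufficiently small $r>0$.*

REMARK 1. Assumption B and the condition $k>0$ are used only to ensure that $p>0$. The law of $\eta_t$ may, for instance, be discrete or have bounded support.

PROOF OF THEOREM 3.1. The first assertion is Lemma 3.

Let $G_n=\bigcup_{1\le j\le n/3}R_{3j}$. By Lemma 1, on $G_n$ we have $\varepsilon_t=\varepsilon_t^{(0)}$ for all $t\ge n$. Both $G_n$ and $\varepsilon^{(0)}$ are functions of $(\eta_t)_{t\ge1}$, so they are jointly independent of $(\varepsilon_t)_{t\le0}$. Since $P(G_n^c)=(1-p)^{\lfloor n/3\rfloor}$, Proposition 2.1 gives (3.2).

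For the moment, let $N$ be the smallest $j\ge0$ such that $R_{-3j}$ occurs, so that $P(N=j)=p(1-p)^j$. By Lemma 1, $\sigma_{-3N}^2=\omega$. Iterating (3.1), we obtain

$$
\sigma_0^2\le\omega\Pi_N,\qquad\text{where }\Pi_j=\prod_{i=1}^{3j}(1+\alpha\eta_{-i}^2)\text{ and }E\Pi_j=(1+\alpha)^{3j}.
$$

For $0<r<1$, Hölder's inequality gives $E(\Pi_j^r\mathbb 1_{N=j})\le(E\Pi_j)^rP(N=j)^{1-r}$. Hence

$$
E\sigma_0^{2r}\le\omega^rp^{1-r}\sum_{j\ge0}\{(1+\alpha)^{3r}(1-p)^{1-r}\}^j .
$$

The term in braces tends to $1-p<1$ as $r\to0$, so the series converges for small $r$. By independence, $E|\varepsilon_0|^{2r}=E\sigma_0^{2r}\,E|\eta_0|^{2r}<\infty$. $\square$

REMARK 2. On $G_n$, any path started at time $0$ agrees with the stationary solution from time $n$ on. Thus, if $\mathbf P$ is the transition kernel of the chain $(\varepsilon_t^2,\varepsilon_{t-1}^2)$ and $\pi$ is its stationary law,

$$
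\sup_x\sup_B|\mathbf P^{n+1}(x,B)-\pi(B)|\le(1-p)^{\lfloor n/3\rfloor}.
$$

The geometric ergodicity obtained in Lemma 4 of [9] is therefore uniform in the initial state.

3.4. *Existence of moments.* Nothing in this section is needed for Theorem 3.1. For $q>0$, let

$$
\mu_{2q}=E|\eta_t|^{2q},\qquad Z_t=\alpha\eta_t^2,\qquad\lambda_q=E(Z_t^q\mathbb 1_{Z_t>k}).
$$

THEOREM 3.2. *Under the assumptions of Theorem 3.1, suppose that $\mu_{2q}<\infty$ and $P(Z_t=k)=0$. Then $E|\varepsilon_t|^{2q}<\infty$ if and only if $\lambda_q<1$.*

REMARK 3. Theorem 3.3 of [9] gives this moment for integer $q$ when, for some integer $m\ge1$,

$$
\alpha^{2q+m-1}\mu_{2q}\,\mu_{2m}^{1-1/m}\mu_{2mq}^{1/m}<k^{m-1}.
$$

This condition implies $\lambda_q^2<1$. To see it, multiply the bound $\lambda_q\le\alpha^q\mu_{2q}$ by the Hölder–Markov bound $\lambda_q\le\alpha^q\mu_{2mq}^{1/m}\mu_{2m}^{1-1/m}(\alpha/k)^{m-1}$ used in [9]. The sufficiency argument below is a one-step version of the drift computation in that paper.

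PROOF OF THEOREM 3.2. Write $h_t=\sigma_t^2$. By independence, $E|\varepsilon_t|^{2q}=\mu_{2q}Eh_t^q$. Along any path, $h_t>\omega$ implies $\alpha\varepsilon_{t-1}^2=h_t-\omega$, and the condition $\varepsilon_t^2>k\varepsilon_{t-1}^2$ then reads $h_tZ_t>k(h_t-\omega)$. Consequently,

$$
h_{t+1}\le H(h_t,Z_t),\qquad H(h,z)=\omega+hz\,\mathbb 1_{hz>k(h-\omega)},
\tag{3.3}
$$

with equality when $h_t>\omega$. For $h_t=\omega$, (3.3) is simply (3.1).

Suppose that $\lambda_q<1$. For $h\ge\omega$, the ratio $H(h,Z_t)/h$ is at most $1+Z_t$, and it tends a.s. to $Z_t\mathbb 1_{Z_t>k}$ as $h\to\infty$. By dominated convergence, there are constants $c\in(0,1)$ and $C>0$ such that $EH(h,Z_t)^q\le ch^q+C$ for all $h\ge\omega$. Along the path $\varepsilon^{(s)}$ we have $h_{s+1}=\omega$, so (3.3) and induction give $Eh_t^q\le\omega^q+C/(1-c)$ for all $t>s$. Letting $s\to-\infty$, Fatou's lemma gives the same bound for the stationary solution.

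Conversely, suppose that $Eh_t^q<\infty$ and $\lambda_q\ge1$. Then $\alpha>0$ and $P(Z_t>k)>0$. Also $P(h_t>\omega)>0$, since otherwise $\eta_t^2\le k\eta_{t-1}^2$ a.s., which Assumption B and $E\eta_t^2=1$ rule out. The event $\{h_t>\omega,\ Z_t>k\}$ thus has positive probability, and on it $h_{t+1}=\omega+h_tZ_t$. With $W_t=h_t^q\mathbb 1_{h_t>\omega}$, we therefore have

$$
W_{t+1}\ge W_tZ_t^q\mathbb 1_{Z_t>k},
$$

with strict inequality on that event. Taking expectations and using stationarity gives $EW_t>\lambda_qEW_t$, a contradiction. $\square$

EXAMPLE. For $\eta_t\sim\mathcal N(0,1)$ and $\alpha>0$, the solution has finite variance if and only if $\alpha P(\chi_3^2>k/\alpha)<1$. When $k=3$, the condition of [9] requires $\alpha<1$. The exact condition holds, for instance, at $\alpha=3/2$, where $\lambda_1\approx0.86$.
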